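# Rigorous bounds on the bond percolation thresholds of the s.c., f.c.c., and b.c.c. lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove new bounds on the bond percolation thresholds of the simple cubic (s.c.), face-centered cubic (f.c.c.), and body-centered cubic (b.c.c.) lattices:

$$p_c(\text{s.c.})\ge 0.217,\qquad 0.1005\le p_c(\text{f.c.c.})\le 0.168,\qquad 0.154\le p_c(\text{b.c.c.})\le 0.26 .$$

The upper bounds follow from cluster growth. We attach to the growing cluster a quantity whose mean cannot decrease: an Ising magnetization for the f.c.c. lattice, and a planar connection probability for the b.c.c. lattice. The lower bounds follow from counting shortest paths, and each exceeds the estimated reciprocal of the connective constant. No simulation is used, and all the arithmetic can be checked with a calculator.

## I. INTRODUCTION

Bond percolation thresholds are known exactly for several planar lattices. For example, the triangular lattice has $p_c=2\sin(\pi/18)=0.347296\ldots$ [1]. For the three cubic lattices no exact value is known.

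Very precise estimates are available, however. By growing single clusters, Lorenz and Ziff [2] found $0.2488126(5)$, $0.1201635(10)$, and $0.1802875(10)$ for the s.c., f.c.c., and b.c.c. lattices, and later simulations have refined these values [3]. Such estimates depend on sampling and on assumed scaling forms. Ball [4] removed the scaling assumptions for the s.c. lattice, obtaining a 99.9999% confidence interval.

What has been proved with certainty is much weaker. The standard lower bound is $p_c\ge1/\mu$, where $\mu$ is the connective constant [5]. For the s.c. lattice, $\mu\le4.7387$ [6] gives $0.2110$. This rises to $0.2131$ when Qiu's recent bound on the Ising critical coupling $K_c$ [7] is inserted into the first of the comparison inequalities [8]

$$\tanh K_c\le p_c\le 1-e^{-2K_c}. \tag{1}$$

The best published upper bounds that we know of are those of Yu and Wierman [9,10], who projected a growing cluster onto a plane. They are $0.34730$ (s.c.), a little over $0.19$ (f.c.c.), and $0.27455$ (b.c.c.).

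Here we raise the lower bound for all three lattices and reduce the upper bound for the f.c.c. and b.c.c. lattices. We do not sharpen the numerical estimates, whose error bars are far narrower than any proved interval. In the following sections we describe the growth argument, derive the bounds, and compare them with earlier work.

## II. GROWTH METHOD

The nearest-neighbor vectors are the permutations of $(\pm1,0,0)$ for the s.c. lattice, $(\pm1,\pm1,0)$ for the f.c.c. lattice, and $(\pm1,\pm1,\pm1)$ for the b.c.c. lattice. Bonds are occupied independently with probability $p$, and $q=1-p$. Let $\chi(p)$ be the mean number of sites in the cluster of the origin. It is finite exactly when $p<p_c$ [11], so every bound reduces to deciding whether $\chi$ is finite.

For the upper bounds we grow the cluster in the manner of Leath [12], inside a finite region $\Lambda$ that contains a target $T$. Sites are *wet* if they have been reached and *dry* otherwise. A bond from a wet site to a dry one is *live* until it is tested, and *dead* if the test fails. Growth stops when $T$ is wet or no live bond remains.

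Suppose that a function $\Phi$ of the state of this process has three properties:

- It equals 1 if $T$ is wet.
- It equals 0 if growth has stopped with $T$ dry.
- In every state, its mean after the next step is at least its present value.

The number of steps is bounded, so

$$\text{Prob}(T\text{ becomes wet})\ \ge\ \Phi_{\rm initial}. \tag{2}$$

If the right side has a divergent sum over $T$ as $\Lambda$ increases to the whole lattice, then $\chi(p)=\infty$ and $p_c\le p$.

We also use the Griffiths and FKG inequalities for Ising ferromagnets [13].

## III. RESULTS

### A. Lower bounds

Give each site an independent, uniformly random ranking of its bonds. For each site of the cluster, select one shortest occupied path from the origin. Ties are broken lexicographically, using the ranking at the site where two paths first separate. Then $\chi$ is the sum, over self-avoiding paths $\gamma=(v_0,\dots,v_n)$ from the origin, of the probability that $\gamma$ is selected.

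Fix $\gamma$. A *$k$-chord* is a lattice bond $v_iv_{i+k}$ with $k\ge2$. A *detour* at $v_i$ is a common neighbor $y$ of $v_i$ and $v_{i+2}$ other than $v_{i-1},v_{i+1},v_{i+3}$. The detour is *active* if $v_iy$ ranks before $v_iv_{i+1}$.

If $\gamma$ is selected, then its bonds are occupied and its chords are vacant. Moreover, for $y$ off $\gamma$, the bonds $yv_i$ and $yv_j$ cannot both be occupied if $j\ge i+3$, or if $j=i+2$ and $y$ is an active detour at $v_i$. We claim that, for fixed rankings and $p\le1/2$,

$$\text{Prob}(\gamma\text{ is selected})\le p^n\,q^{\,n_2+n_3}\,(1-p^2)^{D}, \tag{3}$$

where $n_k$ counts $k$-chords and $D$ counts active detours. The first two factors are immediate. The third is obtained from disjoint sets of bonds, as follows.

*Detours on $\gamma$.* Such a detour $v_j$ at $v_i$ has $j\le i-2$ or $j\ge i+4$. Charge it to the chord $v_jv_{i+2}$ or $v_iv_j$, respectively. This is a $k$-chord with $k\ge4$. Each such chord is charged at most twice, and it supplies a factor $q\le(1-p^2)^2$.

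*Detours off $\gamma$.* Different sites $y$ use disjoint bonds. For one site $y$, go through the indices $i$ at which it is an active detour, in increasing order.

- If some bond $yv_l$ with $l<i$ has already been found occupied, examine $yv_{i+2}$. It must be vacant.
- Otherwise examine $yv_i$. If it is occupied, examine $yv_{i+2}$, which must be vacant.

The bond $yv_{i+2}$ has not been examined before. The bond $yv_i$ can have been examined before only after an earlier bond was found occupied, which puts us in the first case. Each stage is therefore passed with conditional probability at most $1-p^2$. This proves (3).

If there are $m$ detours at $v_i$, the number of active ones is uniform on $\{0,\dots,m\}$, independently for different $i$. Averaging over the ranking gives the factor

$$c_m=\frac1{m+1}\sum_{r=0}^m(1-p^2)^r .$$

Define the *class* $s$ of the turn $(v_i,v_{i+1},v_{i+2})$ as the inner product of its two steps. It depends only on $|v_{i+2}-v_i|$. Let $m_s$ be the number of common neighbors of $v_i$ and $v_{i+2}$ other than $v_{i+1}$. All of these are detours, except that each 3-chord removes one from each of the two turns it spans. Expanding shows that $c_{m-1}\le c_m/c_1$ for $m\le3$. Hence

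$$\text{Prob}(\gamma\text{ is selected})\le p^n\,\Omega(\gamma),\qquad \Omega(\gamma)=u^{n_3}\prod_{\rm turns}\omega_s,\qquad u=q/c_1^2 . \tag{4}$$

Here $\omega_s=c_{m_s}$, except for the f.c.c. class $s=-1$. That turn has a 2-chord, and $\omega_{-1}=qc_3$.

It remains to sum $\Omega$. A walk has $N_s$ continuations of class $s$. After a turn of class $s$, exactly $m_s$ continuations create a 3-chord, and their classes are listed in Table I. On the f.c.c. lattice, one further continuation after a turn of class $-1$, itself of class $-1$, closes a triangle and is forbidden.

Give a walk whose last turn has class $s$ the value $g_s$, reduced to $g_s-\delta$ if its last step created a 3-chord. Put $e_s=u\,\omega_s(g_s-\delta)$. The total weighted value of the continuations is then at most

$$L_s=\sum_{s'}N_{s'}\omega_{s'}g_{s'}-\sum_{s'\text{ listed for }s}(\omega_{s'}g_{s'}-e_{s'})-\Delta_s, \tag{5}$$

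where $\Delta_s=\omega_{-1}g_{-1}$ for the f.c.c. class $-1$ and $\Delta_s=0$ otherwise. If the last step created a 3-chord, one of the listed continuations closes a quadrilateral, so a further term $e_{s'}$ can be subtracted.

Suppose, then, that

$$L_s\le\lambda g_s\ \text{ for all }s,\qquad e_s\ge\lambda\delta\ \text{ for all listed }s. \tag{6}$$

The total weighted value grows by at most a factor $\lambda$ per step, and so $\sum_{|\gamma|=n}\Omega(\gamma)=O(\lambda^n)$.

**TABLE I.** Verification of (6). The weights $\omega_s$ and $u$ are rounded up and then used as exact values. For the s.c. lattice they are the fourth powers of the weights in (4). $L_s$ is rounded up, and $\lambda g_s$ and $e_s$ are rounded down.

| lattice | $s$ | $N_s$ | $m_s$ | 3-chord classes | $\omega_s$ | $g_s$ | $L_s$ | $\lambda g_s$ | $e_s$ |
|---|---|---|---|---|---|---|---|---|---|
| s.c. | 1 | 1 | 0 | none | 1 | 1.126 | 4.7624 | 4.7652 | |
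| | 0 | 4 | 1 | 0 | 0.9091 | 1 | 4.2301 | 4.2320 | 0.3767 |
| f.c.c. | 2 | 1 | 0 | none | 1 | 1 | 9.9422 | 9.9490 | |
| | 1 | 4 | 1 | −1 | 0.9950 | 0.987 | 9.8187 | 9.8196 | 0.8336 |
| | 0 | 2 | 3 | 0, −1, −1 | 0.9850 | 0.962 | 9.5504 | 9.5709 | 0.8028 |
| | −1 | 4 | 3 | 1, 0, −1 | 0.8860 | 0.880 | 8.7458 | 8.7551 | 0.6561 |
| b.c.c. | 3 | 1 | 0 | none | 1 | 1 | 6.4901 | 6.4910 | |
| | 1 | 3 | 1 | −1 | 0.9882 | 0.9688 | 6.2875 | 6.2884 | 0.7413 |
| | −1 | 3 | 3 | 1, −1, −1 | 0.9650 | 0.9043 | 5.8688 | 5.8698 | 0.6700 |

| lattice | $p$ | $u$ | $\delta$ | $\lambda$ | $\lambda\delta$ |
|---|---|---|---|---|---|
| s.c. | 0.217 | 0.4549 | 0.089 | 4.232 | 0.376648 |
| f.c.c. | 0.1005 | 0.9087 | 0.065 | 9.949 | 0.646685 |
| b.c.c. | 0.154 | 0.8665 | 0.103 | 6.491 | 0.668573 |

For the f.c.c. and b.c.c. lattices $p\lambda<1$, so $\chi<\infty$. For the s.c. lattice, Hölder's inequality gives

$$\sum_{|\gamma|=n}\Omega\le\Big(\sum_{|\gamma|=n}1\Big)^{3/4}\Big(\sum_{|\gamma|=n}\Omega^4\Big)^{1/4}.$$

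With $\mu\le4.7387$ [6] we have $p^4\mu^3\lambda<0.9986$, and again $\chi<\infty$. We thus find

$$p_c(\text{s.c.})\ge0.217,\qquad p_c(\text{f.c.c.})\ge0.1005,\qquad p_c(\text{b.c.c.})\ge0.154. \tag{7}$$

### B. Ising susceptibility of the f.c.c. lattice

The f.c.c. upper bound requires a coupling $K$ at which the Ising susceptibility is infinite. Write $w=e^{2K}$ and $t=\tanh K$. Let $G(x)=\langle\sigma_0\sigma_x\rangle$ in the free infinite-volume state, and let $\varepsilon$ be its nearest-neighbor value.

Suppose that $\sum_xG(x)<\infty$. Then $G$ decays exponentially [14], and its Fourier transform $\hat G$ is smooth. Put

$$E(k)=\sum_a(1-\cos k\cdot a),\qquad M=\max_k\hat G(k)E(k),$$

where $a$ runs over the 12 neighbor vectors. Integrals over $k$ are averages over the Brillouin zone.

Following Qiu [7], we write the bond weight in terms of planar unit vectors:

$$1+t\sigma\sigma'=(1+t)\cos[\alpha(\sigma-\sigma')],\qquad \tan\alpha=\sqrt t .$$

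For a finitely supported real function $h_{xy}=-h_{yx}$ on bonds, define in a finite volume

$$Z(h)=\sum_\sigma\prod_{\langle xy\rangle}\cos[\alpha(\sigma_x-\sigma_y)+h_{xy}].$$

We have $\tan[\alpha(\sigma_x-\sigma_y)]=\kappa(\sigma_x-\sigma_y)$ with $\kappa=\sqrt t/(1-t)$. Expanding in $h$ gives $Z(h)/Z(0)=1+\frac12Q(h)+O(h^3)$, where in the infinite-volume limit

$$Q(h)=\kappa^2\Big\langle\Big(\sum_{\langle xy\rangle}h_{xy}(\sigma_x-\sigma_y)\Big)^2\Big\rangle-[1+2\kappa^2(1-\varepsilon)]\,\|h\|^2 .$$

Here $\|h\|^2=\sum_{\langle xy\rangle}h_{xy}^2$. The Cauchy–Schwarz inequality in Fourier space gives

$$Q(h)\le\eta\|h\|^2,\qquad \eta=\kappa^2M-1-2\kappa^2(1-\varepsilon). \tag{8}$$

We now show that $\eta\le0$. For a neighbor vector $a$ and an integer $n$, the plane $x\cdot a=n$ is a mirror of the lattice. A bond with endpoints strictly on opposite sides of it is parallel to $a$, and is bisected by the plane. Every bond is bisected in this way by exactly one mirror.

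Choose a mirror and a volume symmetric about it, and fix the spins in the plane. The weight of a bisected bond is the inner product of two unit vectors, one of them rotated by $h_{xy}$. The sum over the remaining spins therefore has the form $\langle UF_-,F_+\rangle$. Here $F_\pm$ depends on $h$ only through the bonds on the corresponding side, and $U$ is a tensor product of rotations.

The weights of the bonds within the plane are positive for small $h$. Summing over the spins in the plane and applying Cauchy–Schwarz gives

$$Z(h)^2\le Z(h^-)Z(h^+).$$

The function $h^\pm$ equals $h$ on one side and in the plane, equals its mirror image on the other side, and vanishes on the bisected bonds. Let $h_\times$ be the restriction of $h$ to the bisected bonds. Comparing second-order terms, passing to infinite volume, and using (8), we obtain

$$Q(h)\le\tfrac12[Q(h^-)+Q(h^+)]\le\eta\,(\|h\|^2-\|h_\times\|^2). \tag{9}$$

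Let $k_*$ maximize $\hat GE$, and note that $E(k_*)>0$. Take $\phi(x)=\xi(x/R)e^{ik_*\cdot x}$, where $\xi\ne0$ is smooth and compactly supported, and put $h_{xy}=\phi(x)-\phi(y)$. We apply (9) to the real and imaginary parts and add. As $R\to\infty$, $\|h\|^2=\int E|\hat\phi|^2$ is of order $R^3$, whereas

$$\eta\|h\|^2-Q(h)=\kappa^2\int(M-\hat GE)\,E\,|\hat\phi|^2=O(R).$$

The last estimate holds because the smooth nonnegative function $(M-\hat GE)E$ vanishes at $k_*$. It is therefore at most a constant times $E(k-k_*)$, and $\int E(k-k_*)|\hat\phi|^2=\|\nabla\xi(\cdot/R)\|^2=O(R)$.

By (9), $\eta\|h_\times\|^2\le O(R)$, uniformly over mirrors. Only $O(R)$ mirrors meet the support of $h$. Summing over them gives $\eta\|h\|^2\le O(R^2)$, so $\eta\le0$.

Since $\kappa^{-2}=4/(w^2-1)$, this says that $M\le4/(w^2-1)+2(1-\varepsilon)$. Also $12(1-\varepsilon)=\int\hat GE\le M$, so $M\le4.8/(w^2-1)$. Finally,

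$$1=\int\hat G\le \frac{MW}{12},$$

where $W=\int12/E=1.34466\ldots$ is Watson's integral for this lattice [15]. Finite susceptibility thus forces $w^2\le1+0.4\,W<1.5379$. In particular,

$$\sum_xG(x)=\infty\quad\text{at } w=1.2402. \tag{10}$$

### C. Upper bound for the f.c.c. lattice

Take $w=1.2402$ and $p=0.168$. Let $k(x)$ be the number of live bonds at a dry site $x$. Put an Ising model with coupling $K$ on the dry sites of $\Lambda$, with field $Kk(x)$ at $x$.

We choose $\Phi=\langle\sigma_T\rangle$ while $T$ is dry, and $\Phi=1$ once it is wet. Initially only the origin is wet, so $\Phi=\langle\sigma_0\sigma_T\rangle_\Lambda$. If no live bond remains, all fields vanish and $\Phi=0$.

At each step, choose a dry site $y$ with the *largest* number $k$ of live bonds, and test all of them. There are two outcomes.

- With probability $1-q^k$, the site $y$ becomes wet. The new Ising model is the old one conditioned on $\sigma_y=+1$.
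- With probability $q^k$, the bonds die and the field at $y$ is removed.

Let $Y$ be the odds $\text{Prob}(\sigma_y=+1)/\text{Prob}(\sigma_y=-1)$ with the field at $y$ removed. Before the test the odds are $w^kY$. Let $\Phi_\pm=\langle\sigma_T\mid\sigma_y=\pm1\rangle$. These do not depend on the field at $y$, and $\Phi_+\ge\Phi_-$ by the FKG inequality. The present value and the mean after the step are

$$\Phi_+-\frac{\Phi_+-\Phi_-}{1+w^kY}\qquad\text{and}\qquad\Phi_+-q^k\,\frac{\Phi_+-\Phi_-}{1+Y}.$$

The mean does not decrease provided that

$$Y\le Y_k\equiv\frac{1-q^k}{(qw)^k-1}. \tag{11}$$

If $k=12$, then $y$ has no dry neighbor and $Y=1$. For $k\le11$, put $F(X)=(wX+1)/(X+w)$, and suppose that $1\le\rho<w$ satisfies $F(w^k\rho^{11-k})\le\rho$. Equivalently,

$$w^k\rho^{11-k}\le\frac{w\rho-1}{w-\rho}. \tag{12}$$

Consider any finite Ising graph with coupling $K$, degrees $d(x)$, and fields $Kk(x)$, where $0\le k(x)\le k$ and $d(x)+k(x)\le12$. We claim that the odds at every site satisfy

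$$X(x)\le w^{k(x)}\rho^{d(x)}. \tag{13}$$

The proof is by induction on the number of bonds, and (13) is an equality at an isolated site. Otherwise delete a bond $xx'$. In the smaller graph, let $m,m'\ge0$ be the magnetizations at $x,x'$, let $X,X'$ be the odds there, and let $c=\langle\sigma_x\sigma_{x'}\rangle\ge mm'$. Restoring the bond makes the magnetization at $x$ equal to

$$\frac{m+tm'}{1+tc}\le\frac{m+tm'}{1+tmm'} .$$

In terms of odds, $X(x)\le XF(X')$. By induction, $X\le w^{k(x)}\rho^{d(x)-1}$ and

$$X'\le w^{k(x')}\rho^{11-k(x')}\le w^k\rho^{11-k}.$$

Since $F$ is increasing, $F(X')\le\rho$, and (13) follows.

Because we chose $y$ to maximize $k(y)$, (13) applies to the model with the field at $y$ removed. It gives $Y\le\rho^{12-k}$. Table II verifies (11) and (12) for every $k$.

**TABLE II.** Verification of (11) and (12) at $w=1.2402$, $q=0.832$. Columns 3 and 5 are upper bounds, and columns 4 and 6 are lower bounds.

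| $k$ | $\rho$ | $w^k\rho^{11-k}$ | $(w\rho-1)/(w-\rho)$ | $\rho^{12-k}$ | $Y_k$ |
|---|---|---|---|---|---|
| 1 | 1.161 | 5.519 | 5.553 | 5.167 | 5.275 |
| 2 | 1.1685 | 6.247 | 6.264 | 4.746 | 4.756 |
| 3 | 1.175 | 6.931 | 7.012 | 4.270 | 4.300 |
| 4 | 1.18 | 7.537 | 7.698 | 3.759 | 3.898 |
| 5 | 1.196 | 10.68 | 10.93 | 3.501 | 3.543 |
| 6 | 1.196 | 10.68 | 10.93 | 2.927 | 3.229 |
| 7 | 1.196 | 10.68 | 10.93 | 2.448 | 2.950 |
| 8 | 1.196 | 10.68 | 10.93 | 2.047 | 2.702 |
| 9–11 | 1.196 | 10.68 | 10.93 | 1.711 | 2.107 |
| 12 | | | | 1 | 1.948 |

By (2), the probability that $T$ belongs to the cluster of the origin is at least $G(T)$. Summing over $T$ and using (10), we find

$$p_c(\text{f.c.c.})\le0.168 . \tag{14}$$

### D. Upper bound for the b.c.c. lattice

Take $p=0.26$. The neighbor vectors are $\pm a_1,\dots,\pm a_4$, where $a_4=(1,1,1)$ and $a_1+a_2+a_3+a_4=0$. As in [9,10], divide the sites into lines parallel to $a_4$, which we call *columns*. The columns form a triangular lattice. Along each edge of that lattice, the b.c.c. bonds match the sites of the two columns one to one.

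We apply Sec. II to columns, so that $\Lambda$ and $T$ now belong to the triangular lattice. Each wet column carries $m\in\{1,2,3,4\}$ marked sites, all connected to the origin. We call $m$ the *type* of the column and of its live edges. Initially only the origin is marked.

To test a live edge into a dry column $y$, examine the $m$ bonds from the marked sites to $y$. The test succeeds, with probability $\pi_m=1-q^m$, if $N\ge1$ of them are occupied. In that case follow occupied bonds within $y$, upward from the highest site hit and downward from the lowest. This adds $r$ sites with probability $(r+1)p^rq^2$. Mark $m'=\min(4,N+r)$ of the sites reached.

No bond is ever examined twice. The probability of success with new type $m'\le3$ is therefore

$$P_m(m')=p^{m'}\sum_{N=1}^{\min(m,m')}\binom mN(m'-N+1)\,q^{m-N+2}, \tag{15}$$

and $P_m(4)$ is the remainder of $\pi_m$.

To define $\Phi$, consider an auxiliary independent percolation on $\Lambda$:

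- An edge between dry columns is occupied with probability $\beta=0.3473$.
- A live edge of type $m$ is occupied with probability $\ell_m$, given in Table III.
- Dead edges are vacant.

The $\ell_m$ increase with $m$ and satisfy $\ell_m\le\pi_m$. Let $\Phi$ be the probability that $T$ is joined to a wet column in this model. Initially $\Phi\ge\ell_1\tau_\Lambda(0,T)$, where $\tau_\Lambda$ is the connection probability of the triangular lattice at $\beta$ within $\Lambda$. The sum over $T$ diverges with $\Lambda$, because $\beta>2\sin(\pi/18)$.

At each step choose a live edge of the largest available type $m$, and let $y$ be its dry end. If $y=T$, the mean of $\Phi$ does not decrease because $\pi_m\ge\ell_m$.

If $y\ne T$, condition on all auxiliary edges that do not touch $y$. Their law is the same before and after the test. If they already join $T$ to a wet column, nothing changes. Otherwise let $j\le5$ be the number of dry neighbors of $y$ that they join to $T$. We may assume $j\ge1$, and we put $A_j=1-(1-\beta)^j$.

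Apart from the tested edge, at most $5-j$ edges can join $y$ to the wet set. Let $x$ be the probability that all of them are vacant. Since $m$ is the largest type,

$$x\ge x_{mj}\equiv[1-\max(\beta,\ell_m)]^{5-j}.$$

The conditional value of $\Phi$ is

- $A_j[1-(1-\ell_m)x]$ before the test;
- $A_j(1-x)$ after a failure;
- $1-(1-\ell_{m'})^j$ after a success with new type $m'$.

The mean does not decrease provided that

$$V_{mj}\equiv\frac1{A_j}\sum_{m'=1}^4P_m(m')\,[1-(1-\ell_{m'})^j]\ \ge\ \pi_m-(\pi_m-\ell_m)\,x . \tag{16}$$

The right side is largest at $x=x_{mj}$. Table IV verifies all twenty cases.

**TABLE III.** Parameters and transition probabilities at $p=0.26$.

| $m$ | $\ell_m$ | $\pi_m$ | $P_m(1)$ | $P_m(2)$ | $P_m(3)$ | $P_m(4)$ |
|---|---|---|---|---|---|---|
| 1 | 0.24 | 0.260000 | 0.142376 | 0.074036 | 0.028874 | 0.014715 |
| 2 | 0.435 | 0.452400 | 0.210716 | 0.146590 | 0.061983 | 0.033111 |
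| 3 | 0.59 | 0.594776 | 0.233895 | 0.203805 | 0.099792 | 0.057284 |
| 4 | 0.70 | 0.700134 | 0.230777 | 0.241629 | 0.138536 | 0.089192 |

**TABLE IV.** A lower bound on $V_{mj}$, followed by an upper bound on the right side of (16).

| $m$ | $j=1$ | $j=2$ | $j=3$ | $j=4$ | $j=5$ |
|---|---|---|---|---|---|
| 1 | .2698 > .2564 | .2577 > .2545 | .2517 > .2515 | .2492 > .2470 | .2487 > .2400 |
| 2 | .5012 > .4507 | .4712 > .4493 | .4547 > .4469 | .4461 > .4426 | .4421 > .4350 |
| 3 | .7018 > .5947 | .6492 > .5945 | .6190 > .5940 | .6019 > .5929 | .5926 > .5900 |
| 4 | .8772 > .7002 | .7986 > .7002 | .7525 > .7002 | .7255 > .7002 | .7099 > .7000 |

By (2), the mean number of columns met by the cluster of the origin is infinite. We thus find

$$p_c(\text{b.c.c.})\le0.26 . \tag{17}$$

## IV. DISCUSSION OF RESULTS

### A. Lower bounds

Numerical estimates of the connective constants [16] give $1/\mu\approx0.2135$, $0.0996$, and $0.1531$ for the s.c., f.c.c., and b.c.c. lattices. Each value in (7) is larger. If those estimates are right, no further improvement of the bounds on $\mu$ could give (7) through $p_c\ge1/\mu$. The s.c. value also exceeds the bound $0.2131$ that follows from [7].

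Counting walks with a finite memory goes back to Fisher and Sykes [17]. Qiu [7] used shortest paths, chords, and Hölder's inequality for the Ising model. In percolation the competing two-step paths give an additional gain, which is the factor $(1-p^2)^D$ in (3).

### B. Upper bound for the f.c.c. lattice

Section III B uses the infrared method of Fröhlich, Simon, and Spencer [18] with Qiu's form of the coefficient. Qiu proved the corresponding inequality for the s.c. lattice. The f.c.c. bonds are bisected only by diagonal mirrors, which do not split a torus in the usual way, and so we worked in infinite volume.

Inserting (10) into the classical comparison (1) gives only $p_c\le0.1937$. That comparison allows for the case in which the next site is already certain to be aligned with the cluster. The recursion (13), a tree bound of a familiar kind, shows that the site with the most live bonds is never close to this case. This accounts for the reduction to $0.168$.

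### C. Upper bound for the b.c.c. lattice

The projection and the use of occupied runs within columns are due to Yu and Wierman [9,10], whose bound is $0.27455$. Two changes lead to (17). First, the types record that several marked sites can seed the next column together. Second, we do not require the growth to dominate triangular percolation edge by edge.

Indeed, Table IV shows that $V_{1j}<\pi_1$ for $j\ge2$. A column reached from type 1 is then worse at passing the cluster on than a site of the reference lattice. The choice $\ell_1<\pi_1$ allows the larger chance of reaching that column to make up the difference.

## V. CONCLUSION

We have proved the five bounds (7), (14), and (17). All are consistent with the estimates of Lorenz and Ziff [2]. Compared with the published bounds, the distance from the upper bound to the estimated threshold falls from about $0.07$ to $0.048$ for the f.c.c. lattice, and from $0.094$ to $0.080$ for the b.c.c. lattice. We have not treated the upper bound for the s.c. lattice.

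The intervals remain wide. The lower bounds use only the shortest loops explicitly, and a longer memory would raise them. Any smaller coupling at which the f.c.c. Ising susceptibility is shown to diverge can be inserted directly into Sec. III C.
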